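\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tri}{\mathrm t}
\newcommand{\eps}{\varepsilon}

\title{Heavy independent sets and the triangle bound\\ for sparse chromatic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chen, conjectured by Fox, Tidor, and Zhang: for some absolute $c>0$, a graph that needs $r$ colors and has at most $cr^3\log^2r$ edges has at least as many triangles as $K_r$.

We show that, for large $s$, every sparse $s$-critical graph other than $K_s$ has an independent set meeting at least $(\frac12+\gamma)s^2$ triangles, where $\gamma>0$ is absolute.  Deleting such sets one at a time proves the theorem.  The set is found in two steps.  An averaging argument reduces the problem to graphs of bounded independence number, and a count of induced three-vertex paths settles that case.  The only outside input is Vu's list-coloring theorem for locally sparse graphs.
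\end{abstract}

\section{Introduction}

We work with finite simple graphs and natural logarithms.  The symbols $\chi(G)$, $\alpha(G)$, and $\omega(G)$ denote the chromatic, independence, and clique numbers of $G$, while $e(G)$ and $\tri(G)$ count its edges and triangles.  A graph of chromatic number $s$ is \emph{$s$-critical} if deleting any vertex makes it $(s-1)$-colorable; such a graph has minimum degree at least $s-1$.  In their work on triangle Ramsey numbers, Fox, Tidor, and Zhang \cite{FTZ} showed that $\chi(G)\ge r$ forces $\tri(G)\ge\binom r3$, provided that the number of triangles on each edge exceeds a large constant.

Their Conjecture~6.1 asserts that a bound on the number of edges is enough.  Chen \cite{Chen} proved the conjecture, and our purpose is to give a simpler proof.

\begin{theorem}[Chen]\label{thm:main}
For some absolute constant $c>0$ and all integers $r\ge3$, the conditions
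\[
 \chi(G)\ge r,
 \qquad
 e(G)\le cr^3\log^2r
\]
imply that $\tri(G)\ge\binom r3$.
\end{theorem}

Only the value of $c$ can be improved, since there are triangle-free graphs of chromatic number at least $r$ with $O(r^3\log^2r)$ edges \cite{Kim,Nilli}.

Chen's proof passes to a core of linear order, proves a stability theorem for that core, and treats graphs with a nearly full clique separately.  It relies on the linear-order theorem and the probabilistic coloring lemma of \cite{FTZ}, on the Erd\H{o}s--S\'os Ramsey--Tur\'an theorem, and on the estimates of Harris \cite{Harris}, five of which it extends to list coloring.  We use none of these results, and we make no case distinction on the clique number.

Instead we follow a single parameter.  The \emph{weight} $w(v)$ of a vertex is the number of triangles of $G$ containing it, and $w(X)=\sum_{v\in X}w(v)$.  If $I$ is independent, then $w(I)$ is exactly the number of triangles meeting $I$.  For $X\subseteq V(G)$, put
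\[
 \tau(X)=\max\{w(I):I\subseteq X\text{ is independent}\},
 \qquad
 \tau(G)=\tau(V(G)).
\]
The weights in $\tau(X)$ are always computed in the whole graph $G$.  The complete graph has $\tau(K_s)=\binom{s-1}2$, and we show that every other sparse critical graph exceeds this by a constant factor.

\begin{theorem}[Heavy independent set]\label{thm:step}
There are absolute constants $c_1,\gamma>0$ such that, for large $s$, every $s$-critical graph $G\ne K_s$ with $e(G)\le c_1s^3\log^2s$ has
\[
 \tau(G)\ge\left(\tfrac12+\gamma\right)s^2.
\]
\end{theorem}

Theorem~\ref{thm:step} splits into two statements.  According to the first, a sparse critical graph in which $\tau$ is small must itself have bounded independence number.

\begin{theorem}[Bounded independence]\label{thm:bounded}
There are absolute constants $\eps,c_1,k_0>0$ such that, for large $s$, every $s$-critical graph $G$ with
\[
 e(G)\le c_1s^3\log^2s,
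 \qquad
 \tau(G)\le\left(\tfrac12+\eps\right)s^2
\]
has $\alpha(G)\le k_0$.
\end{theorem}

The second disposes of each fixed independence number greater than one.

\begin{theorem}[Fixed-independence surplus]\label{thm:fixed}
For each integer $k\ge2$ there is $\gamma_k>0$ such that, for $s$ large in terms of $k$, every $s$-critical graph $G$ with $\alpha(G)=k$ has
\[
 \tau(G)\ge\left(\tfrac12+\gamma_k\right)s^2.
\]
\end{theorem}

Theorem~\ref{thm:bounded} is proved by extending a coloring to the vertices of small weight.  The edge bound enters only through the following extension statement.

\begin{theorem}[Light-vertex coloring]\label{thm:light}
For each $0<\eps\le1$ there are $\delta,c_1>0$ with the following property for $s$ large in terms of $\eps$.  Suppose that
\[
 e(G)\le c_1s^3\log^2s,
 \qquad
 \tau(G)\le s^2,
\]
and let $A$ be a set of vertices, each of weight less than $\delta s^2$.  Take an integer $q\ge\eps s$ and a palette of $15q$ colors, and forbid at most $q$ colors at each vertex of $A$.  Then $G[A]$ has a proper coloring from this palette in which no vertex receives a color forbidden at it.
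\end{theorem}

Several of the ideas come from earlier work.  Fox, Tidor, and Zhang delete independent sets from a chain of critical graphs, and stop early when each step has a surplus \cite[Sections~2 and~5]{FTZ}.  They also use Vu's theorem to contradict criticality \cite[Lemma~4.1]{FTZ}.  Lemma~\ref{lem:neighbors} is a form of a Tur\'an argument of Harris \cite[Section~5]{Harris}.  The proof of Theorem~\ref{thm:light} follows his layering and deletion scheme \cite[Sections~2 and~3]{Harris}, together with Chen's device of finding a color available to many vertices at once \cite[Lemma~4.5]{Chen}.  It is short here because the bound on $\tau(G)$ already controls the degrees between layers.  The new contributions are Theorem~\ref{thm:step} and the arguments for Theorems~\ref{thm:bounded} and~\ref{thm:fixed}.

Section~\ref{sec:tools} states Vu's theorem and proves two elementary lemmas.  Sections~\ref{sec:light}, \ref{sec:bounded}, and~\ref{sec:fixed} establish Theorems~\ref{thm:light}, \ref{thm:bounded}, and~\ref{thm:fixed}, in that order.  Theorems~\ref{thm:step} and~\ref{thm:main} are deduced in Section~\ref{sec:assembly}.

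\section{Tools from coloring and Tur\'an theory}\label{sec:tools}

One result is quoted without proof.

\begin{theorem}[Vu]\label{thm:Vu}
There is an absolute constant $C_V\ge1$ with the following property.  Let $\Delta>1$ and $1<f<\Delta^2$.  If a graph has maximum degree at most $\Delta$ and each of its vertices lies in at most $\Delta^2/f$ triangles, then it can be properly colored from any lists of size at least $C_V\Delta/\log f$.
\end{theorem}

In \cite[Theorem~1.4]{Vu}, quoted also as \cite[Theorem~3.3]{FTZ}, the number $\Delta$ is the maximum degree itself.  The form above follows by adding a disjoint star with $\lceil\Delta\rceil$ leaves and doubling the constant.

Next we need Tur\'an's theorem with a remainder term.  Let $p(F)$ be the number of vertex triples of $F$ that induce a path.  The proof below is F\"uredi's stability argument \cite{Furedi}, written for the complement.

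\begin{lemma}[Tur\'an with a remainder]\label{lem:Turan}
If $F$ has $n\ge1$ vertices and $\alpha(F)\le k$, where $k$ is real, then
\[
 e(F)\ge\frac{n^2}{2k}-\frac n2+\frac{p(F)}{3n}.
\]
\end{lemma}

\begin{proof}
Repeatedly choose a vertex of minimum degree in the remaining graph and remove it together with its remaining neighbors.  This partitions $V(F)$ into sets $W_1,\dots,W_\ell$, and $\ell\le k$ because the chosen vertices are independent.  Let $x$ count the edges between different parts, and let $z$ count the nonadjacent pairs inside parts.

Just before $W_i$ is removed, each of its vertices has degree at least $|W_i|-1$.  Each therefore has at least as many neighbors in later parts as nonneighbors among the other vertices of $W_i$.  Summing gives $x\ge2z$, so by convexity
\[
 e(F)=\sum_{i=1}^\ell\binom{|W_i|}2+x-z
 \ge\frac{n^2}{2k}-\frac n2+\frac{x+z}3.
\]
A disjoint union of cliques has no induced three-vertex path.  Hence every triple counted by $p(F)$ contains one of these $x+z$ pairs, and $p(F)\le n(x+z)$.
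\end{proof}

We call this inequality without its last term \emph{Tur\'an's bound}.  Write $d_X(v)$ for the number of neighbors of $v$ in $X$.

\begin{lemma}[Heavy neighbors]\label{lem:neighbors}
Suppose that each vertex of $X\subseteq V(G)$ has weight at least $y>0$.  Then
\begin{align}
 d_X(v)&\le\sqrt{\frac{2\tau(X)w(v)}y}+\frac{\tau(X)}y
 \qquad(v\in V(G)),\label{eq:degree}\\
 \chi(G[X])&\le\sqrt{2\tau(X)}+\frac{\tau(X)}y+1.\label{eq:greedy}
\end{align}
\end{lemma}

\begin{proof}
Put $k=\tau(X)/y$ and $d=d_X(v)$, so that $\alpha(G[X])\le k$.  For \eqref{eq:degree} we may assume $d>k$.  The set $N(v)\cap X$ spans at most $w(v)$ edges, and Tur\'an's bound gives
\[
 (d-k)^2\le d(d-k)\le2kw(v),
\]
as required.

For \eqref{eq:greedy}, color $X$ greedily in order of nonincreasing weight.  Apply \eqref{eq:degree} to the set of predecessors of $v$, with $w(v)$ in place of $y$.  It shows that $v$ has at most $\sqrt{2\tau(X)}+\tau(X)/y$ earlier neighbors.
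\end{proof}

\section{Coloring the light vertices}\label{sec:light}

Vertices of weight at least $s$ are handled by the bound on $\tau(G)$, and the others by the bound on $e(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Set
\[
 K=\frac9{\eps^2},
 \qquad
 \delta=\exp\left(-\frac{9C_V}{\eps^2}\right),
 \qquad
 c_1=\frac{\eps^3}{9C_V^2}.
\]
Split the palette arbitrarily into blocks $P_1,\dots,P_5$ of $3q$ colors each.  Every vertex of $A$ allows at least $2q$ colors of each block.  Partition $A$ into the sets
\[
 B=\{v\in A:w(v)<s\},
 \qquad
 A_j=\{v\in A:K^js\le w(v)<K^{j+1}s\}\quad(j\ge0).
\]

\medskip\noindent\emph{The layers $A_j$.}
Let $v\in A_j$.  Applying \eqref{eq:degree} to $A_j$ and to $\bigcup_{i\ge j+2}A_i$, and using $\tau(G)\le s^2$, we get
\begin{equation}\label{eq:layers}
 d_{A_j}(v)\le\sqrt{2K}\,s+s\le\frac{9s}\eps,
 \qquad
 \sum_{i\ge j+2}d_{A_i}(v)\le\sqrt{\frac2K}\,s+\frac s{K^2}\le\eps s.
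\end{equation}
By the first estimate, Theorem~\ref{thm:Vu} applies to $G[A_j]$ with $\Delta=9s/\eps$ and $f=1/\delta$.  Since $C_V\Delta/\log f=\eps s\le q$, this graph is colorable from any lists of size $q$.

Color the even layers from $P_1$, in decreasing order of index.  When a layer is reached, the second estimate in \eqref{eq:layers} shows that each of its vertices has at most $q$ neighbors already colored from $P_1$.  At least $q$ allowed colors remain at each vertex, so the layer can be colored.  Color the odd layers from $P_2$ in the same way.

\medskip\noindent\emph{The set $B$.}
Put $D=\eps s\log s/C_V$, so that $D\ge12s$ for large $s$.  Theorem~\ref{thm:Vu}, with $\Delta=D$ and $f=s$, shows that every subgraph of $G[B]$ of maximum degree at most $D$ is colorable from any lists of size $q$.  Let $Z$ consist of the vertices of $B$ whose degree in $G$ exceeds $D$.  Then $|Z|\le2e(G)/D$, and we can color $B\setminus Z$ from $P_3$.

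We color part of $Z$ in rounds, each using one new color of $P_4$.  Suppose that fewer than $q$ rounds have taken place and that some $v\in Z$ has more than $D$ uncolored neighbors in $Z$.  Each of these neighbors allows at least $q$ unused colors of $P_4$.  As $|P_4|=3q$, some unused color is allowed by at least $D/3$ of them.  These vertices span at most $w(v)<s$ edges.  Discarding one end of each edge leaves an independent set of size at least $D/3-s\ge D/4$, and we give it that color.

The total number of rounds is at most
\[
 \frac{4|Z|}D\le\frac{8e(G)}{D^2}\le\frac{8c_1C_V^2}{\eps^2}\,s=\frac89\eps s<q.
\]
Hence, when the process stops, the uncolored part of $Z$ induces a graph of maximum degree at most $D$.  Color it from $P_5$.
\end{proof}

\section{The bound on the independence number}\label{sec:bounded}

The heavy vertices alone contain many disjoint independent sets of weight nearly $s^2/2$.  Half the weight of any independent set of much lighter vertices can be added to one of them, so that weight must be small.  This in turn leaves the lightest vertices with too few heavier neighbors to occur in a critical graph.

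\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\eps=10^{-5}$, and take $\delta,c_1$ from Theorem~\ref{thm:light}.  That theorem applies to $G$ because $\tau(G)\le s^2$.  Define $V_1\subseteq V_2\subseteq V_3$ by
\[
 \delta_1=\delta,
 \qquad
 \delta_{i+1}=\frac{\eps^2\delta_i}{10},
 \qquad
 V_i=\{v:w(v)\ge\delta_is^2\}.
\]
It suffices to show that $V_3=V(G)$, for then $\alpha(G)\le\tau(G)/(\delta_3s^2)\le1/\delta_3$.  For large $s$, \eqref{eq:degree} gives
\begin{equation}\label{eq:gap}
 d_{V_i}(v)\le\frac{\eps s}{\sqrt5}+\frac1{\delta_i}\le\frac{\eps s}2
 \qquad(i\in\{1,2\},\ v\notin V_{i+1}).
\end{equation}

\medskip\noindent\emph{Independent sets inside $V_1$.}
Put $q=\lceil\eps s\rceil$.  Theorem~\ref{thm:light}, with no color forbidden, gives $\chi(G-V_1)\le15q$.  Thus $\chi(G[V_1])\ge s-15q$.  For $i=1,\dots,q$ in turn, let $I_i$ be an independent set of maximum weight in
\[
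 X_i=V_1\setminus(I_1\cup\dots\cup I_{i-1}).
\]
Since $\chi(G[X_i])\ge s-16q+1$, inequality \eqref{eq:greedy} yields
\[
 \sqrt{2w(I_i)}\ge s-16q-\frac1{\delta_1}\ge(1-17\eps)s.
\]
So $I_1,\dots,I_q$ are disjoint independent subsets of $V_1$, each of weight at least $(\frac12-17\eps)s^2$.

\medskip\noindent\emph{Independent sets outside $V_2$.}
Let $J\subseteq V(G)\setminus V_2$ be independent, and let $J_i$ consist of the vertices of $J$ with no neighbor in $I_i$.  By \eqref{eq:gap}, a vertex of $J$ has at most $q/2$ neighbors in $V_1$, so it belongs to $J_i$ for at least $q/2$ indices $i$.  Hence $w(J_i)\ge w(J)/2$ for some $i$.  The disjoint union $I_i\cup J_i$ is independent, and therefore
\[
 \left(\tfrac12-17\eps\right)s^2+\tfrac12w(J)\le\tau(G)\le\left(\tfrac12+\eps\right)s^2.
\]
We conclude that
\begin{equation}\label{eq:small}
 \tau(V(G)\setminus V_2)\le36\eps s^2.
\end{equation}

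\medskip\noindent\emph{Extending a coloring of $V_3$.}
Let $v\notin V_3$.  Its neighbors in $V_2$ are bounded by \eqref{eq:gap}.  For its neighbors in $V_3\setminus V_2$, use \eqref{eq:small} and \eqref{eq:degree} with $y=\delta_3s^2>w(v)$.  Together these give
\[
 d_{V_3}(v)\le\frac{\eps s}2+\sqrt{72\eps}\,s+\frac1{\delta_3}\le\frac s{20}.
\]
If $V_3\ne V(G)$, then criticality provides a coloring of $G[V_3]$ from a set of $s-1$ colors.  Put $q'=\lceil s/20\rceil$, and select $15q'\le s-1$ of these colors as a palette.  At each $v\notin V_3$, forbid the at most $q'$ colors appearing on its neighbors in $V_3$.  Theorem~\ref{thm:light}, with $A=V(G)\setminus V_3$ and $q'$ in place of $q$, extends the coloring to all of $G$.  This is impossible because $\chi(G)=s$.
\end{proof}

\section{Triangle surplus at fixed independence number}\label{sec:fixed}

Tur\'an's bound is nearly tight in a neighborhood only if that neighborhood has few induced three-vertex paths.  We show that it cannot be nearly tight at every vertex of every maximum independent set.

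\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ below are positive and depend only on $k$.  The graph $G$ has at most $\alpha(G)\chi(G)=ks$ vertices, so every degree lies between $s-1$ and $ks$.  Lemma~\ref{lem:Turan}, applied to a neighborhood, gives
\begin{equation}\label{eq:baseline}
 w(v)\ge\frac{s^2}{2k}+\frac{p(G[N(v)])}{3ks}-O(s)
 \qquad(v\in V(G)).
\end{equation}
Let $U\ne\varnothing$ be the union of all independent sets of size $k$.  It is enough to find $v\in U$ with
\begin{equation}\label{eq:target}
 w(v)\ge\frac{s^2}{2k}+\Omega(s^2).
\end{equation}
Indeed, take an independent $k$-set containing $v$ and apply \eqref{eq:baseline} to its other vertices.  Its weight is then at least $s^2/2+\Omega(s^2)$.

Suppose first that $|U|<s/(4k)$.  Any $v\in U$ has at least $(1-\frac1{4k})s-1$ neighbors outside $U$, and $\alpha(G-U)\le k-1$.  Tur\'an's bound gives
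\[
 w(v)\ge\left(1-\frac1{2k}\right)\frac{s^2}{2(k-1)}-O(s)
 =\frac{s^2}{2k}+\frac{s^2}{4k(k-1)}-O(s),
\]
which is \eqref{eq:target}.

Now suppose that $|U|\ge s/(4k)$.  Since $k\ge2$, a vertex of weight greater than $s^2/3$ satisfies \eqref{eq:target}, so assume that $U$ has no such vertex.  The neighborhood of each $v\in U$ then contains at least $\binom{s-1}2-s^2/3\ge s^2/7$ nonadjacent pairs.  For each nonadjacent pair $\{a,b\}$ of $G$, let $m_{ab}$ be the number of common neighbors of $a$ and $b$ in $U$.  Summing over these pairs, of which there are at most $(ks)^2$, we have
\[
 \frac{s^3}{28k}\le\sum m_{ab}\le(ks)^3.
\]
By Cauchy--Schwarz, $\sum m_{ab}^2=\Omega(s^4)$.

Count the ways to choose a nonadjacent pair $\{a,b\}$ and an edge $uv$ inside $N(a)\cap N(b)\cap U$.  By Tur\'an's bound their number is at least
\[
 \sum\left(\frac{m_{ab}^2}{2k}-\frac{m_{ab}}2\right)=\Omega(s^4).
\]
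Each choice gives an induced path $aub$ in $N(v)$, and the choice can be recovered from $v$ and this path.  Thus $\sum_{v\in U}p(G[N(v)])=\Omega(s^4)$.  As $|U|\le ks$, some $v\in U$ has $p(G[N(v)])=\Omega(s^3)$.  For this vertex \eqref{eq:baseline} gives \eqref{eq:target}.
\end{proof}

\section{Assembly of the argument}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Take $\eps,c_1,k_0$ from Theorem~\ref{thm:bounded}, and let $\gamma$ be the least of $\eps$ and the numbers $\gamma_k$ with $2\le k\le k_0$.  If $\tau(G)>(\frac12+\eps)s^2$, we are done.  Otherwise $\alpha(G)\le k_0$.  Also $\alpha(G)\ge2$, because $G\ne K_s$, so Theorem~\ref{thm:fixed} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c_1,\gamma>0$ and an integer $s_0\ge3$ such that Theorem~\ref{thm:step} holds for all $s\ge s_0$.  Choose $0<a<1$ with
\[
 (1+2\gamma)(1-a^3)\ge1+\gamma,
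\]
and then $r_0$ such that $ar\ge\max\{s_0,\sqrt r\}$ for all $r\ge r_0$.  Finally choose $c>0$ with
\[
 c\le\frac{c_1a^3}4,
 \qquad
 cr_0^3\log^2r_0<1.
\]
Let $G$ satisfy the hypotheses.  Since $G$ has an edge, $r\ge r_0$.  Consequently
\begin{equation}\label{eq:sparse}
 e(G)\le cr^3\log^2r\le c_1s^3\log^2s
 \qquad(s\ge ar).
\end{equation}

Start with an induced $r$-critical subgraph $G_r$ of $G$.  Given the $s$-critical graph $G_s$, stop if $G_s=K_s$ or $s\le ar$.  Otherwise, by \eqref{eq:sparse} and Theorem~\ref{thm:step}, some independent set $I$ of $G_s$ meets at least $(1+2\gamma)\binom{s-1}2$ triangles of $G_s$.  Since $\chi(G_s-I)\ge s-1$, we may continue with an induced $(s-1)$-critical subgraph $G_{s-1}$ of $G_s-I$.

Let $u$ be the index at which we stop.  Summing over $u<s\le r$ gives
\begin{equation}\label{eq:sum}
 \tri(G)\ge\tri(G_u)+(1+2\gamma)\left(\binom r3-\binom u3\right).
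\end{equation}
If $G_u=K_u$, then $\tri(G_u)=\binom u3$, and the right side is at least $\binom r3$.  If $u\le ar$, then $\binom u3\le a^3\binom r3$, and the right side is at least $(1+\gamma)\binom r3$.  In both cases $\tri(G)\ge\binom r3$.
\end{proof}

In the first of these two cases $u\le\omega(G)$.  So, under the hypotheses of Theorem~\ref{thm:main}, inequality \eqref{eq:sum} also gives
\[
 \tri(G)\ge\binom r3+\gamma\left(\binom r3-\binom{\omega(G)}3\right)
 \qquad\text{whenever }\omega(G)\le r.
\]
This contains Chen's stability theorem \cite[Theorem~1.3]{Chen} and extends it from graphs of linear order to the whole sparse range.

\end{document}
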